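\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\QS}{\mathsf{Q}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\OT}{\mathsf{OCA}_T}
\newcommand{\OA}{\mathsf{OCA}_{ARS}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Embeddings, Open Colorings, and Baumgartner's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
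\subjclass[2020]{Primary 03E05, Secondary 03E35, 03E50, 06A05}
\keywords{Baumgartner's Axiom, $Q$-sets, Open Coloring Axiom, Martin's Axiom}

\begin{abstract}
We prove in $\mathsf{ZFC}$ that the least cardinal $\kappa$ for which there are two non-isomorphic $\kappa$-dense sets of reals is also the least for which one $\kappa$-dense set fails to embed into another, and that its cofinality is uncountable. In particular, Baumgartner's Axiom $\BA$ is equivalent to its embedding version. Under $\OT+\OA$, it is equivalent to the statement that all sets of $\aleph_1$ reals are $Q$-sets. We also show that $\MA+\OT+\BA$ does not imply $\OA$.
\end{abstract}

\maketitle

\section{Introduction}

For an uncountable cardinal $\kappa$, Baumgartner's Axiom at $\kappa$, written $\BA(\kappa)$, reads as follows:
\begin{quote}
Any two $\kappa$-dense sets of reals are order-isomorphic.
\end{quote}
We write $\BA$ for $\BA(\aleph_1)$. Baumgartner showed that $\BA$ is consistent \cite{B73} and asked about $\BA(\aleph_2)$; see \cite{Kr,MT} for work on that question. For the basis problem, only the following consequence of $\BA(\kappa)$ matters. We call it $\EA(\kappa)$:
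\begin{quote}
Every $\kappa$-dense set of reals embeds into every other.
\end{quote}

There is no Cantor--Bernstein theorem for dense sets of reals, as $\R$ and $\R\setminus\{0\}$ show. Abraham, Rubin, and Shelah \cite{ARS} passed from embeddings to isomorphisms by means of $\MA$. Our main result is that the two axioms first fail at the same cardinal, with no forcing axiom assumed.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an uncountable cardinal such that $\BA(\mu)$ holds for every uncountable $\mu<\kappa$. If $\EA(\kappa)$ holds, or if $\cf(\kappa)=\omega$, then $\BA(\kappa)$ holds.
\end{theorem}

Thus the global form of the axiom considered in \cite{Kr}, ``$\BA(\kappa)$ for all uncountable $\kappa<2^{\aleph_0}$'', is equivalent to its embedding version. Also, $\BA(\aleph_\omega)$ follows from the conjunction of the $\BA(\aleph_n)$. Above $\aleph_1$ the theorem is a reduction: we do not prove the consistency of $\BA(\kappa)$ for any $\kappa\ge\aleph_2$.

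At $\aleph_1$ we can say more. A set $A$ \emph{$\sigma$-embeds} into $B$ if it is a countable union of sets that embed into $B$.

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item $\BA$.
\item $\EA(\aleph_1)$.
\item Every $\aleph_1$-dense set of reals is isomorphic to its reverse.
\item Any two subspaces of the Sorgenfrey line that have exactly $\aleph_1$ points in each nonempty open interval are homeomorphic.
\item Every set of $\aleph_1$ reals is a $Q$-set and $\sigma$-embeds into every uncountable set of reals.
\end{enumerate}
\end{theorem}

Farah \cite{F} studied the role of Martin's Axiom in applications of Todor\v{c}evi\'c's Open Coloring Axiom $\OT$, and showed that $\OT$ does not imply $\BA$. Notaro \cite{N} recently showed that $\MA+\OT$ does not imply it either. His witness is a set that is not isomorphic to its reverse; by Theorem~\ref{thm:equiv}, such a set exists whenever $\BA$ fails. If one adds the Abraham--Rubin--Shelah axiom $\OA$ to $\MA+\OT$, then $\BA$ follows from the results of \cite{ARS,T89}. We determine exactly how much of Martin's Axiom this implication needs.

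\begin{corollary}\label{cor:oca}
Assume $\OT+\OA$. Then $\BA$ holds if and only if every set of $\aleph_1$ reals is a $Q$-set.
\end{corollary}

Moore \cite{Mo} showed that $\OT$ does not imply $\OA$. In Notaro's model of $\MA+\OT$, a single object refutes both $\OA$ and $\BA$. This leaves open whether the last two are equivalent over $\MA+\OT$. They are not.

\begin{theorem}\label{thm:con}
Each of the following is consistent relative to $\mathsf{ZF}$.
\begin{enumerate}
\item $\MA+\OT+\BA$ holds and $\OA$ fails.
\item $\MA+\BA$ holds, and some injective real function of size $\aleph_1$ has no uncountable monotone restriction. In particular, both $\OT$ and $\OA$ fail.
\end{enumerate}
\end{theorem}

A step in the proof of Theorem~\ref{thm:main} is that embeddings produce $Q$-sets. The closest earlier results are that $\BA$ implies $2^{\aleph_0}=2^{\aleph_1}$ \cite{ARS} and $\bb>\aleph_1$ \cite{T89}, and their topological versions due to Switzer and Medini \cite{Sw}.

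Section~\ref{sec:prel} collects notation and background. In Section~\ref{sec:main} we prove the $\mathsf{ZFC}$ results, using a back-and-forth construction that adds a compact set at each step. In Section~\ref{sec:con} we prove Theorem~\ref{thm:con}. There we use the club method of \cite{ARS}, the explicit contradiction method of \cite{AS}, and Notaro's idea of preserving the nonstationarity of monotone sets.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and Terminology}
An \emph{embedding} is a strictly increasing map, and functions are identified with their graphs. A \emph{rational interval} is a nonempty open interval with rational endpoints. We identify $2^\omega$, ordered lexicographically, with the Cantor set in $\R$. We write $x\oplus y$ for the interleaving of $x,y\in2^\omega$. As usual, $\cc=2^{\aleph_0}$ and $\bb$ is the bounding number.

A set $A\subseteq\R$ is \emph{$\kappa$-dense} if it has size $\kappa$, has no endpoints, and has $\kappa$ elements between any two of its elements. It is \emph{everywhere $\kappa$-dense} if it has exactly $\kappa$ elements in each rational interval. We use three standard facts. Every $\kappa$-dense set is isomorphic to an everywhere $\kappa$-dense set. Every set of $\kappa$ reals is contained in a $\kappa$-dense set. If $\cf(\kappa)>\omega$, then every set of $\kappa$ reals contains a $\kappa$-dense set.

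\subsection{$Q$-Sets and the Bounding Number}
A set of reals is a \emph{$Q$-set} if all its subsets are relatively $F_\sigma$. Let $\QS(\kappa)$ say that every set of at most $\kappa$ reals is a $Q$-set. Clearly $\QS(\aleph_0)$ holds. By a theorem of Rothberger, some set of $\bb$ reals has a countable subset that is not relatively $G_\delta$ (see \cite{vD}). Hence $\QS(\kappa)$ implies $\kappa<\bb\le\cc$.

\begin{lemma}\label{lem:b}
Let $|S|<\bb$. For each $i<\omega$, let $\langle E_{i,m}\mid m<\omega\rangle$ be an increasing sequence of sets that covers $S$. Then $S$ is covered by countably many sets of the form $\bigcap_iE_{i,\psi(i)}$, with $\psi\in\omega^\omega$.
\end{lemma}
\begin{proof}
For $x\in S$, let $f_x(i)$ be the least $m$ with $x\in E_{i,m}$. Let $\psi$ range over the finite modifications of a function that eventually dominates every $f_x$.
\end{proof}

In particular, if $|S|<\bb$, then a countable intersection of $\sigma$-compact supersets of $S$ contains a $\sigma$-compact superset of $S$.

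\begin{lemma}\label{lem:cont}
Assume $\QS(\kappa)$, with $\kappa$ infinite. Let $S$ be a set of at most $\kappa$ reals, and let $\varphi_i:S\to\omega$ for $i<\omega$. Then $S$ is covered by countably many compact sets $K$ such that every $\varphi_i$ is uniformly continuous on $K\cap S$.
\end{lemma}
\begin{proof}
Fix a countable dense $D\subseteq\R\setminus S$, and fix $i$. Since $S\cup D$ is a $Q$-set, $S$ is covered by compact sets $L_j\subseteq\R\setminus D$, for $j<\omega$, such that $\varphi_i$ is constant on each $L_j\cap S$. The set $L_j\setminus\bigcup_{k<j}L_k$ is open in $L_j$, so cutting it at points of $D$ splits it into countably many disjoint compact sets. We may therefore assume that the $L_j$ are pairwise disjoint. Then $\varphi_i$ is uniformly continuous on $S\cap E_{i,m}$, where $E_{i,m}=\bigcup_{j\le m}L_j$. Now apply Lemma~\ref{lem:b}.
\end{proof}

\subsection{Open Coloring Axioms}
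The axiom $\OT$ \cite{T89} says that an open graph on a separable metrizable space either is countably chromatic or has an uncountable clique. The axiom $\OA$ \cite{ARS} says that if the pairs of a separable metrizable space of size $\aleph_1$ are colored continuously with finitely many colors, then the space is a countable union of homogeneous sets. It implies that every injective real function of size $\aleph_1$ is a countable union of monotone functions.

\subsection{Coherent Finite Sets}\label{sec:rho}
Todor\v{c}evi\'c's function $\rho:[\omega_1]^2\to\omega$ \cite{T87}, extended by $\rho(\alpha,\alpha)=0$, has the following properties. Each set
\[F_n(\alpha)=\{\beta\le\alpha\mid\rho(\beta,\alpha)\le n\}\]
is finite, and $F_n(\beta)=F_n(\alpha)\cap(\beta+1)$ whenever $\beta\in F_n(\alpha)$.

\section{Main result}\label{sec:main}

\begin{definition}
For $A,B\subseteq\R$, write $A\trianglelefteq B$ if $A=\bigcup_{n<\omega}A_n$, where each $A_n$ embeds into $B\cap J$ for every rational interval $J$.
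\end{definition}

Note that the decomposition does not depend on $J$. For this relation, there is a Cantor--Bernstein theorem.

\begin{proposition}\label{prop:CB}
Assume $\QS(\kappa)$. If $A$ and $B$ are everywhere $\kappa$-dense, $A\trianglelefteq B$, and $B\trianglelefteq A$, then $A\cong B$.
\end{proposition}
\begin{proof}
Write $A=\bigcup_nA_n$, and fix embeddings $f_{n,J}:A_n\to B\cap J$ for all $n$ and all rational intervals $J$.

\begin{claim}\label{cl:graph}
All but countably many points of $f_{n,J}$ lie in a $\sigma$-compact strictly increasing function with range contained in $J$.
\end{claim}
\begin{proof}
The closure $F$ of $f_{n,J}$ in $\R^2$ is a chain in the product order. Hence only countably many horizontal or vertical lines meet $F$ more than once. Let $Z$ be the union of these lines. Then $f_{n,J}\cap Z$ is countable, and $(F\setminus Z)\cap(\R\times J)$ is a strictly increasing function and a $G_\delta$ set. Since $\kappa<\bb$, it contains a $\sigma$-compact superset of $f_{n,J}\setminus Z$.
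\end{proof}

Remove the countably many exceptional points from the sets $A_n$, and make each of them a piece of its own. We may then assume that
\[f_{n,J}\subseteq\bigcup_{m<\omega}F_{n,J,m},\]
where the $F_{n,J,m}\subseteq\R\times J$ are compact strictly increasing functions that grow with $m$. By linear interpolation, each extends to an increasing homeomorphism of $\R$. Do the same with $A$ and $B$ interchanged, and let $\Gamma$ be the countable group generated by all these homeomorphisms.

Let $X$ be the closure of $A\cup B$ under $\Gamma$. Since $|X|=\kappa<\cc$, there is a countable, dense, $\Gamma$-invariant set $D\subseteq\R\setminus X$. Since $X\cup D$ is a $Q$-set, there are $\sigma$-compact sets $\widehat A$ and $\widehat B$ with
\[\widehat A\cap(X\cup D)=A,\qquad\widehat B\cap(X\cup D)=B.\]
Call $g\subseteq\widehat A\times\widehat B$ \emph{admissible} if it is a compact strictly increasing function and $g(x)\in\Gamma x$ for all $x\in\dom(g)$. As $X$ is $\Gamma$-invariant, an admissible $g$ satisfies
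\begin{equation}\label{eq:adm}
x\in A\iff g(x)\in B\qquad(x\in\dom(g)).
\end{equation}

\begin{claim}\label{cl:cover}
$A$ is covered by countably many compact sets $K$ with the following property: for every rational interval $J$, there is an admissible $g_J$ with domain $K$ and range contained in $J$.
\end{claim}
\begin{proof}
Write $\widehat A$ and $\widehat B$ as increasing unions of compact sets $\widehat A_m$ and $\widehat B_m$. Fix $n$. Each $F_{n,J,m}\cap(\widehat A_m\times\widehat B_m)$ is admissible; let $E_{J,m}$ be its domain. For each $J$, these compact sets increase with $m$ and cover $A_n$. Apply Lemma~\ref{lem:b}.
\end{proof}

\begin{claim}\label{cl:extend}
If $g$ is admissible and $K$ is as in Claim~\ref{cl:cover}, then $g$ has an admissible extension with domain $\dom(g)\cup K$.
\end{claim}
\begin{proof}
Each component $I$ of $\R\setminus\dom(g)$ corresponds under $g$ to a component $I'$ of $\R\setminus\ran(g)$. Choose an increasing sequence $\langle d_i\mid i\in\mathbb Z\rangle$ in $D\cap I$ that is cofinal and coinitial in $I$. Choose rational intervals $J_i\subseteq I'$, for $i\in\mathbb Z$, such that $J_i$ lies below $J_{i+1}$ and their union is cofinal and coinitial in $I'$. Extend $g$ by using $g_{J_i}$ on $K\cap(d_i,d_{i+1})$. Do this for every $I$, and call the result $g'$.

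Since $K\cap D=\emptyset$, the domain of $g'$ is the compact set $\dom(g)\cup K$. Clearly $g'$ is strictly increasing, lies in $\widehat A\times\widehat B$, and moves each point within its orbit. It remains to check that $g'$ is continuous.

This is clear at points outside $\dom(g)$. Let $x\in\dom(g)$. If $x$ is the left endpoint of a component $I$, then $g'$ is right continuous at $x$ by the choice of the $J_i$. Otherwise $x$ is a limit from the right of points of $\dom(g)$. Right continuity then follows from the continuity of $g$ and the monotonicity of $g'$. Left continuity is symmetric.
\end{proof}

The last two claims also hold for $B$, with domains and ranges interchanged. Starting from the empty function and alternating between the two sides, we obtain an increasing sequence of admissible functions whose union $h$ satisfies $A\subseteq\dom(h)$ and $B\subseteq\ran(h)$. By \eqref{eq:adm}, $h\res A$ is an isomorphism onto $B$.
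\end{proof}

Next we obtain $\QS(\kappa)$ from embeddings. The use of $\omega$ many successive codings in the regular case is in the spirit of the proof of weak diamond by Devlin and Shelah \cite{DS}.

\begin{proposition}\label{prop:Q}
Let $\aleph_1\le\kappa\le\cc$, and assume $\QS(\mu)$ for all $\mu<\kappa$. If $\cf(\kappa)>\omega$, assume also that
\begin{enumerate}
\item[$(*)$] from any $\kappa$-dense set to any other there is an injection with at most countably many points of discontinuity.
\end{enumerate}
Then $\QS(\kappa)$ holds.
\end{proposition}
\begin{proof}
The hypothesis gives $\kappa\le\bb$.

Suppose first that $\cf(\kappa)=\omega$. Then $\kappa<\bb$, since $\bb$ is regular. Let $Y\subseteq X\subseteq\R$, where $X$ is an increasing union of sets $X_n$ of size less than $\kappa$. Fix $n$. For $m\ge n$, choose a $\sigma$-compact $F_m$ with $F_m\cap X_m=Y\cap X_n$. There is a $\sigma$-compact $F$ with $Y\cap X_n\subseteq F\subseteq\bigcap_{m\ge n}F_m$, and then $F\cap X=Y\cap X_n$. Taking the union over $n$ shows that $Y$ is relatively $F_\sigma$ in $X$.

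From now on, let $\cf(\kappa)>\omega$.

\begin{claim}\label{cl:inj}
If $X,Y\subseteq2^\omega$ have size $\kappa$, then there is a continuous injection from $X$ to $Y$.
\end{claim}
\begin{proof}
Fix $T\subseteq2^\omega$ of size $\aleph_1$. By $(*)$, there is an injection $f$ from the set $\{x\oplus t\mid x\in X,\ t\in T\}$ to $Y$ with countably many discontinuities. For some $t\in T$, none of them has the form $x\oplus t$. Use $x\mapsto f(x\oplus t)$.
\end{proof}

It now suffices to find one $Q$-set $X\subseteq2^\omega$ of size $\kappa$. Indeed, by the claim, all subsets of $2^\omega$ of size $\kappa$ are then $Q$-sets. Hence $\kappa<\cc$, and so every set of $\kappa$ reals is homeomorphic to a subset of $2^\omega$.

Fix an $F_\sigma$ set $U\subseteq2^\omega\times2^\omega$ such that each $F_\sigma$ subset of $2^\omega$ equals the section $U_b$ for continuum many $b$.

\medskip\noindent\textbf{Case 1:} \emph{$\kappa$ is regular.}
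Regard $\omega^\omega$ as a subspace of $2^\omega$. Let $X=\{x_\alpha\mid\alpha<\kappa\}\subseteq\omega^\omega$ be strictly increasing under eventual domination. Each set
\[\{x_\beta\mid\beta\le\alpha\}=\{x\in X\mid x\le^*x_\alpha\}\]
is relatively $F_\sigma$ in $X$ and is a $Q$-set. Hence every subset of $X$ of size less than $\kappa$ is relatively $F_\sigma$.

Let $Y\subseteq X$. We define clubs $\kappa=C_0\supseteq C_1\supseteq\cdots$, all containing $0$. Given $C_n$, choose distinct reals $b^n_\beta$, for $\beta<\kappa$, such that
\[U_{b^n_\beta}\cap X=Y\cap\{x_\alpha\mid\alpha<\min(C_n\setminus(\beta+1))\}.\]
By Claim~\ref{cl:inj}, there is an injection $\pi_n:\kappa\to\kappa$ such that the map $h_n(x_\alpha)=b^n_{\pi_n(\alpha)}$ is continuous on $X$. Put
\[C_{n+1}=\{\delta\in C_n\mid\pi_n^{-1}[\delta]\subseteq\delta\}.\]
This is a club, because $\kappa$ is regular and $\pi_n$ is injective.

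The set $Y'=\bigcup_n\{x\in X\mid(h_n(x),x)\in U\}$ is relatively $F_\sigma$ and contained in $Y$. Conversely, let $x_\alpha\in Y$. The ordinals $\delta_n=\max(C_n\cap(\alpha+1))$ are non-increasing, so $\delta_{n+1}=\delta_n$ for some $n$. Since $\alpha\ge\delta_{n+1}\in C_{n+1}$, we have $\pi_n(\alpha)\ge\delta_{n+1}=\delta_n$. Therefore
\[\min\bigl(C_n\setminus(\pi_n(\alpha)+1)\bigr)\ge\min\bigl(C_n\setminus(\delta_n+1)\bigr)>\alpha.\]
So $x_\alpha\in U_{h_n(x_\alpha)}$, and $Y=Y'$.

\medskip\noindent\textbf{Case 2:} \emph{$\kappa$ is singular.}
Choose $T\subseteq2^\omega$ of size $\cf(\kappa)$, and sets $X_t\subseteq2^\omega$ of size less than $\kappa$, such that $X=\bigcup_{t\in T}\{t\}\times X_t$ has size $\kappa$. Given $Y\subseteq X$, choose for each $t\in T$ a real $b(t)$ such that $U_{b(t)}\cap X_t$ is the section $Y_t$. By Lemma~\ref{lem:cont}, $T$ is covered by compact sets $K_n$ such that $b$ is continuous on each $K_n\cap T$. Thus
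\[Y=\bigcup_n\{(t,x)\in X\mid t\in K_n\text{ and }(b(t),x)\in U\}\]
is relatively $F_\sigma$. Since $2^\omega\times2^\omega$ is homeomorphic to $2^\omega$, we are done.
\end{proof}

At $\aleph_1$, a decomposition that depends on the target interval can be replaced by one that does not.

\begin{proposition}\label{prop:sigma}
Assume condition \textup{(5)} of Theorem~\ref{thm:equiv}. If $|A|\le\aleph_1$ and $B$ is everywhere $\aleph_1$-dense, then $A\trianglelefteq B$.
\end{proposition}
\begin{proof}
For each rational interval $J$, fix $\varphi_J:A\to\omega$ whose fibers embed into $B\cap J$. The sets $A$ with $A\trianglelefteq B$ form a $\sigma$-ideal containing the singletons. So, by Lemma~\ref{lem:cont}, we may assume that $A=\{a_\xi\mid\xi<\omega_1\}$ is bounded and that every $\varphi_J$ is uniformly continuous.

We use the sets $F_n(\alpha)$ of Section~\ref{sec:rho}. Since $\bb>\aleph_1$, there are integers $\ell_n$ and an uncountable $I\subseteq\omega_1$ such that $|F_n(\alpha)|\le\ell_n$ for all $n$ and all $\alpha\in I$. Let $\langle J^n\mid n<\omega\rangle$ list each rational interval infinitely often.

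We recursively choose finite partitions $\mathcal P_n$ of $A$ into convex subsets of $A$, called \emph{cells}. Write $\Sigma_n$ for the set of sequences of length at most $\ell_n$ from $\mathcal P_n$. Given $\mathcal P_i$ for $i<n$, put
\[m_n=\ell_n\prod_{i<n}|\Sigma_i|^2.\]
Pick $m_n$ pairwise disjoint rational subintervals $J$ of $J^n$. Choose $\mathcal P_n$ so fine that $\varphi_J$ is constant on every cell for each of these $J$. Then every cell embeds into $B\cap J$ for each of them. Consequently,
\begin{equation}\label{eq:cells}
\text{any union of at most $m_n$ cells of $\mathcal P_n$ embeds into $B\cap J^n$.}
\end{equation}

Order each $\Sigma_n$ lexicographically, placing a sequence before its proper extensions. The lexicographic product $\prod_n\Sigma_n$ embeds into $\R$. For $\alpha\in I$, let $w_\alpha(n)\in\Sigma_n$ list the cells of the points $a_\xi$, for $\xi\in F_n(\alpha)$, in increasing order of $\xi$ and with repetitions. If $\beta<\alpha$ are in $I$ and $n\ge\rho(\beta,\alpha)$, then $w_\beta(n)$ is a proper initial segment of $w_\alpha(n)$. In particular, the $w_\alpha$ are distinct.

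The reverse of $W=\{w_\alpha\mid\alpha\in I\}$ $\sigma$-embeds into $W$. So there is an uncountable strictly decreasing partial function from $W$ to $W$. It has at most one fixed point. After shrinking it, and inverting it if necessary, we may write it as $\{(w_\beta,w_\alpha)\mid(\beta,\alpha)\in E\}$, where $E$ is uncountable and, for a fixed $k$, all $(\beta,\alpha)\in E$ satisfy $\beta<\alpha$ and $\rho(\beta,\alpha)=k$. Let $\mathcal S_n$ be the set of cells that occur in $w_\beta(n)$ for some $(\beta,\alpha)\in E$.

\begin{claim}
If $n\ge k$, then $|\mathcal S_n|\le m_n$.
\end{claim}
\begin{proof}
Let $(\beta,\alpha),(\beta',\alpha')\in E$ satisfy $w_\beta\res n=w_{\beta'}\res n$ and $w_\alpha\res n=w_{\alpha'}\res n$. Suppose that neither of $w_\beta(n)$ and $w_{\beta'}(n)$ is an initial segment of the other, say with $w_\beta(n)<w_{\beta'}(n)$. Their extensions then satisfy $w_\alpha(n)<w_{\alpha'}(n)$. Thus $w_\beta<w_{\beta'}$ and $w_\alpha<w_{\alpha'}$, which is impossible for a decreasing function.

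Hence, once $w_\beta\res n$ and $w_\alpha\res n$ are fixed, the possible values of $w_\beta(n)$ are initial segments of a single sequence of length at most $\ell_n$. The bound follows.
\end{proof}

For $j\ge k$, let $A_j=\bigcap_{n\ge j}\bigcup\mathcal S_n$. By \eqref{eq:cells}, $A_j$ embeds into $B\cap J$ for every rational interval $J$. Given $\xi<\omega_1$, pick $(\beta,\alpha)\in E$ with $\beta\ge\xi$. Then $\xi\in F_n(\beta)$ for all large $n$, so $a_\xi$ belongs to some $A_j$.
\end{proof}

We can now prove the first three results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An embedding has at most countably many discontinuities, so $\EA(\mu)$ implies $(*)$ at $\mu$. By induction, Proposition~\ref{prop:Q} gives $\QS(\mu)$ for all $\mu\le\min(\kappa,\cc)$. Since $\QS(\cc)$ is false, $\kappa<\cc$ and $\QS(\kappa)$ holds.

Let $A$ and $B$ be everywhere $\kappa$-dense. If $\EA(\kappa)$ holds, then $A\trianglelefteq B$ with a single piece. If $\cf(\kappa)=\omega$, write $A$ as a countable union of sets whose sizes are regular uncountable cardinals $\mu<\kappa$. Each of them embeds into every $B\cap J$ by $\BA(\mu)$, so again $A\trianglelefteq B$. Symmetrically $B\trianglelefteq A$, and Proposition~\ref{prop:CB} applies.
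\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Clearly (1) implies (3). It also implies (4), because an isomorphism between dense subsets of $\R$ extends to an increasing homeomorphism of $\R$. Proposition~\ref{prop:Q} shows that (2) implies (5). Propositions~\ref{prop:sigma} and~\ref{prop:CB} show that (5) implies (1).

Assume (3), and let $A$ and $B$ be $\aleph_1$-dense. Let $L\subseteq\R$ consist of a copy of $B$ followed by $\omega$ successive copies of the reverse of $A$. Then $L$ is $\aleph_1$-dense. An order-reversing bijection of $L$ maps the copy of $B$ onto a nonempty final segment, which contains a copy of the reverse of $A$. So $A$ embeds into $B$, and (2) holds.

Finally, assume (4), and let $f:A\to B$ be a homeomorphism of Sorgenfrey subspaces. For each $x\in A$, choose a rational $q_x>x$ such that $f(y)\ge f(x)$ for all $y\in A\cap[x,q_x)$. Then $f$ is increasing on each fiber of $x\mapsto q_x$, so $A$ $\sigma$-embeds into $B$. Moreover, $f$ is right continuous in the usual topology. Hence, for each $\varepsilon>0$, every point at which $f$ has oscillation at least $\varepsilon$ is isolated from the right among such points. So $f$ has countably many discontinuities. Composing with isomorphisms, we obtain both conclusions for arbitrary $\aleph_1$-dense sets. By Proposition~\ref{prop:Q}, (5) holds.
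\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oca}]
By Theorem~\ref{thm:equiv}, it suffices to show that a set $A=\{a_\xi\mid\xi<\omega_1\}$ of distinct reals $\sigma$-embeds into any uncountable $B$.

Join two points of $B^2$ if they form a strictly decreasing function. This graph is open, and its independent sets are chains in the product order. A chain meets all but countably many vertical lines at most once, so countably many chains cannot cover $B^2$. By $\OT$, there is an uncountable clique $\{(u_\xi,v_\xi)\mid\xi<\omega_1\}$, enumerated without repetitions.

By $\OA$, the map $a_\xi\mapsto u_\xi$ splits into countably many monotone pieces. The increasing pieces are embeddings into $B$. On the domain of a decreasing piece, $a_\xi\mapsto v_\xi$ is an embedding into $B$.
\end{proof}

\section{Independence}\label{sec:con}

For distinct $x,y\in2^\omega$, let $c(x,y)$ be the parity of the first coordinate at which they differ. Below, \emph{homogeneous} refers to this continuous coloring. Homogeneous sets are nowhere dense and have homogeneous closures. They are exactly the sets on which the involution of $2^\omega$ that flips the odd coordinates is monotone.

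\begin{definition}
A sequence $\vec z=\langle z_\delta\mid\delta<\omega_1\rangle$ of distinct elements of $2^\omega$ is \emph{wild} if $\{\delta\mid z_\delta\in H\}$ is countable for every homogeneous $H$. It is \emph{weakly wild} if all these sets are nonstationary.
\end{definition}

A weakly wild sequence refutes $\OA$. A wild sequence gives the function required in Theorem~\ref{thm:con}(2). Under $\mathsf{CH}$ wild sequences exist: enumerate a Luzin subset of $2^\omega$.

Until the final proof, assume $\mathsf{CH}$ and fix a weakly wild $\vec z$. In each construction we choose a continuous $\in$-chain $\langle M_\alpha\mid\alpha<\omega_1\rangle$ of countable elementary submodels of $H(\aleph_2)$, with $\vec z$ and the given spaces, sets of reals, and graphs in $M_0$. Separable metrizable spaces are taken inside the Hilbert cube. By $\mathsf{CH}$, all points and all closed subsets of such a space in $M_0$ appear in the chain.

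The \emph{height} $\hgt(x)$ of a point is the least $\alpha$ with $x\in M_{\alpha+1}$. If it is positive, then $x\notin M_{\hgt(x)}$. Call $z\in2^\omega$ \emph{free} if $\hgt(z)>0$ and $z$ lies in no homogeneous set belonging to $M_{\hgt(z)}$. For the club of limit ordinals $\delta$ with $M_\delta\cap\omega_1=\delta$, the point $z_\delta$ is free and has height $\delta$. If $\vec z$ is wild, then every $z_\delta$ of positive height is free.

\begin{definition}\label{def:mixing}
A poset $\mathcal P$ is \emph{mixing} if the following holds. Whenever $p_\xi\in\mathcal P$ and distinct free points $w_\xi$ are given for $\xi<\omega_1$, and $i<2$, there are $\xi\ne\eta$ such that $p_\xi$ and $p_\eta$ are compatible and $c(w_\xi,w_\eta)=i$. It is \emph{weakly mixing} if this holds whenever all the $w_\xi$ have limit height.
\end{definition}

\begin{lemma}\label{lem:pres}
A weakly mixing poset is ccc and forces that $\vec z$ is weakly wild. If the poset is mixing and $\vec z$ is wild, then it forces that $\vec z$ is wild.
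\end{lemma}
\begin{proof}
The ccc is immediate, since there are uncountably many free points of limit height. Suppose that $p$ forces $\dot H$ to be homogeneous of color $1-i$ and to contain uncountably many such points. Choose distinct such points $w_\xi$ and conditions $p_\xi\le p$ forcing $w_\xi\in\dot H$. These contradict weak mixing. So in the extension, the index set of each homogeneous set has countable intersection with the club above. The second assertion is proved in the same way, using all free points.
\end{proof}

The next lemma is a form of the duplication argument of \cite{ARS}.

\begin{lemma}\label{lem:box}
Let $S_1,\dots,S_n$ be spaces with fixed countable bases, all in $M_0$, and let $R_l\subseteq S_l^2$ be open. Let $y\in F\subseteq\prod_lS_l$, where $\overline F\in M_\gamma$, and let $\gamma<\alpha_1<\dots<\alpha_n$. Suppose that, for every $l$,
\begin{enumerate}
\item $y_l\in M_{\alpha_l+1}$, and
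\item $K^2\cap R_l\ne\emptyset$ whenever $y_l\in K\subseteq S_l$ and $K\in M_{\alpha_l}$.
\end{enumerate}
Then there are basic open sets with $U_l^0\times U_l^1\subseteq R_l$ such that $F$ meets $\prod_lU_l^{\varepsilon(l)}$ for every $\varepsilon:\{1,\dots,n\}\to2$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The section of $\overline F$ over $(y_1,\dots,y_{n-1})$ belongs to $M_{\alpha_n}$ and contains $y_n$. So it meets two basic open sets with $U_n^0\times U_n^1\subseteq R_n$. Let $F'$ be the set of all $(n-1)$-tuples over which the section of $\overline F$ meets both of them. Then $(y_1,\dots,y_{n-1})\in F'\in M_\gamma$. Apply the induction hypothesis to $F'$. Each resulting open box meets $\overline F$, and hence meets $F$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $K\in M_\alpha$ be a subset of a finite product of copies of $\R$ and $2^\omega$. Suppose that all coordinates of $y\in K$ have height $\alpha>0$. Then some $y'\in K$ differs from $y$ in every coordinate. Given $i<2$ and one free coordinate $z$ of $y$, we can also arrange that the corresponding coordinate $z'$ of $y'$ satisfies $c(z,z')=i$.
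\end{lemma}
\begin{proof}
Any $y'\in K\cap M_\alpha$ differs from $y$ in every coordinate. Let $P$ be the projection of $K$ to the coordinate of $z$. The set
\[\{x\in P\mid c(x,x')\ne i\text{ for all }x'\in P\setminus\{x\}\}\]
is homogeneous and belongs to $M_\alpha$, so it omits $z$. Hence $P$ meets a basic open set $V$ on which $c(z,\cdot)$ is constantly $i$. By elementarity, some $y'\in K\cap M_\alpha$ projects into $V$.
\end{proof}

We first show that Baumgartner's forcing, in the form given to it in \cite{ARS}, is mixing.

\begin{proposition}\label{prop:iso}
If $A$ and $B$ are everywhere $\aleph_1$-dense, then a mixing poset of size $\aleph_1$ forces $A\cong B$.
\end{proposition}
\begin{proof}
Fix an acyclic graph $T$ on $\omega_1$ in which every vertex has countably infinite degree. Let $\mathcal P$ consist of the finite strictly increasing functions $p\subseteq A\times B$ such that $(a,b)\mapsto\{\hgt(a),\hgt(b)\}$ maps $p$ injectively into the edges of $T$. Order $\mathcal P$ by reverse inclusion. The points of any given height in $A$, and those in $B$, are dense in $\R$. So, using a new edge of $T$, we can add any point of $A$ to the domain of a condition, or any point of $B$ to its range. Thus $\mathcal P$ adds an isomorphism.

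Let $p_\xi$, $w_\xi$, and $i$ be as in Definition~\ref{def:mixing}. Passing to an uncountable subfamily, assume that the $p_\xi$ form a $\Delta$-system with root $r$, and that
\[p_\xi\setminus r=\{(a^\xi_j,b^\xi_j)\mid j<m\}\]
is listed increasingly. We may assume that fixed rationals separate the $a^\xi_j$ for different $j$, and likewise the $b^\xi_j$. Each edge of $T$ corresponds to only countably many pairs. So we may also assume that the sets $p_\xi\setminus r$ use pairwise disjoint sets of edges.

Let $F$ be the set of tuples $(w_\xi,(a^\xi_j,b^\xi_j)_{j<m})$, and fix $\gamma$ with $\overline F\in M_\gamma$. Only countably many edges have an endpoint at most $\gamma$. Hence there is $y\in F$ all of whose coordinates have height above $\gamma$. Group the coordinates into blocks according to their heights $\alpha_1<\dots<\alpha_n$ in $y$. On the $l$th block, let $R_l$ say that two points differ in every coordinate and, if the block contains the $w$-coordinate, that they have color $i$ there. By Lemma~\ref{lem:pair}, we may apply Lemma~\ref{lem:box}, using products of rational intervals and cylinders as basic open sets.

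For a real coordinate $x$, let $l(x)$ be its block. The projections of $U^0_{l(x)}$ and $U^1_{l(x)}$ to $x$ are disjoint intervals. Put $s(x)=0$ if the first is below the second, and $s(x)=1$ otherwise. The edges $\{l(a_j),l(b_j)\}$ are distinct and form a forest. Hence there is $\varepsilon$ such that
\[s(a_j)+\varepsilon(l(a_j))\equiv s(b_j)+\varepsilon(l(b_j))\pmod 2\qquad(j<m).\]
Choose members of $F$ in $\prod_lU_l^{\varepsilon(l)}$ and in $\prod_lU_l^{1-\varepsilon(l)}$, with indices $\xi$ and $\eta$. Since $c$ is symmetric, $c(w_\xi,w_\eta)=i$. By the choice of $\varepsilon$, we have $a^\xi_j<a^\eta_j$ if and only if $b^\xi_j<b^\eta_j$. So $p_\xi\cup p_\eta$ is a condition.
\end{proof}

The next poset is Todor\v{c}evi\'c's \cite{T89}, with its points kept away from limit heights as in \cite{Mo,N}.

\begin{proposition}\label{prop:clique}
Let $G$ be an uncountably chromatic open graph on a separable metrizable space $S$. Then a weakly mixing poset of size $\aleph_1$ adds an uncountable $G$-clique.
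\end{proposition}
\begin{proof}
For each successor $\alpha$, choose $x_\alpha\in S\cap M_{\alpha+1}$ outside all $G$-independent sets in $M_\alpha$. Then $\hgt(x_\alpha)=\alpha$. Let $\mathcal P$ be the poset of finite cliques consisting of points $x_\alpha$.

Let $p_\xi$, $w_\xi$, and $i$ be given, with the $w_\xi$ of limit height. We may assume that the $p_\xi$ form a $\Delta$-system whose non-root parts have the same size $m$. We may also assume that the $j$th non-root point lies in a fixed basic open set $V_j$, where all points of $V_j$ are adjacent to all points of $V_k$ for $j\ne k$.

Let $F\subseteq2^\omega\times S^m$ consist of the tuples formed by $w_\xi$ and the non-root part of $p_\xi$. Fix $\gamma$ with $\overline F\in M_\gamma$, and $y\in F$ with all heights above $\gamma$. The coordinates of $y$ have distinct heights. Apply Lemma~\ref{lem:box} with the relation $G$ in the coordinates from $S$, and with color $i$ in the $w$-coordinate, as Lemma~\ref{lem:pair} allows. The two constant functions $\varepsilon$ give the required $\xi$ and $\eta$.

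Thus $\mathcal P$ is weakly mixing. By the ccc, some condition forces that uncountably many $\{x_\alpha\}$ belong to the generic filter. Restrict $\mathcal P$ below it.
\end{proof}

\begin{proposition}\label{prop:explicit}
Suppose that some condition of a ccc poset $\mathcal R$ forces that $\vec z$ is not weakly wild, or that $\vec z$ is wild and some condition forces that it is not. Then a mixing poset of size $\aleph_1$ adds an uncountable antichain to $\mathcal R$.
\end{proposition}
\begin{proof}
In either case there are $k<2$ and $r\in\mathcal R$ forcing that some $\dot H$ is homogeneous of color $1-k$ and contains uncountably many free points. For $\nu<\omega_1$, choose free points $u_\nu,v_\nu$ and $r_\nu\le r$ forcing $u_\nu,v_\nu\in\dot H$, so that all these points have distinct heights. Let $\mathcal P$ consist of the finite $p\subseteq\omega_1$ such that, for all distinct $\nu,\nu'\in p$,
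\begin{equation}\label{eq:explicit}
c(u_\nu,u_{\nu'})=k\quad\text{or}\quad c(v_\nu,v_{\nu'})=k.
\end{equation}
Note that \eqref{eq:explicit} makes $r_\nu$ and $r_{\nu'}$ incompatible.

Let $p_\xi$, $w_\xi$, and $i$ be given. Pass to a $\Delta$-system with non-root parts of a fixed size. Let $F$ consist of the tuples formed by $w_\xi$ and the pairs $(u_\nu,v_\nu)$ for $\nu$ in the non-root part of $p_\xi$. By fixing sufficiently long initial segments of the coordinates, we may assume that \eqref{eq:explicit} holds between pairs in different positions of any two tuples.

Choose $\gamma$ and $y\in F$ as before, and group the coordinates by their heights in $y$. Every block other than that of $w$ consists of a single free coordinate. Apply Lemmas~\ref{lem:box} and~\ref{lem:pair}, asking for color $i$ in the $w$-coordinate and color $k$ in each of the other blocks. The two constant functions $\varepsilon$ give $\xi$ and $\eta$ with $c(w_\xi,w_\eta)=i$. In each position, at least one of the two coordinates lies outside the block of $w$. So \eqref{eq:explicit} holds there too, and $p_\xi\cup p_\eta$ is a condition.

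Hence $\mathcal P$ is mixing. Restrict it below a condition forcing the generic subset of $\omega_1$ to be uncountable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Start in $L$ with a wild sequence $\vec z$. Say that a poset \emph{preserves} $\vec z$ if it forces $\vec z$ to be weakly wild, in the proof of (1), or wild, in the proof of (2). We build a finite support iteration of length $\omega_2$ of ccc posets of size at most $\aleph_1$, each preserving $\vec z$. Thus $\mathsf{CH}$ holds at all intermediate stages.

At stages of countable cofinality, a bookkeeping function presents two kinds of task. Given a pair of everywhere $\aleph_1$-dense sets, we use Proposition~\ref{prop:iso}. Given a ccc poset $\mathcal R$ of size at most $\aleph_1$, we force with $\mathcal R$ if it preserves $\vec z$, and otherwise we use Proposition~\ref{prop:explicit}. Each task is presented cofinally often.

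For (1), at stages of cofinality $\omega_1$ we use Proposition~\ref{prop:clique} on the open graph guessed by a fixed $\diamondsuit$-sequence on $\{\alpha<\omega_2\mid\cf(\alpha)=\omega_1\}$, provided that this graph is uncountably chromatic. At all remaining stages we force trivially.

By induction, every initial segment of the iteration, and the whole iteration, preserves $\vec z$. Successor stages follow from Lemma~\ref{lem:pres} and the construction. At a limit of countable cofinality, every homogeneous subset of $\ran(\vec z)$ is a countable union of subsets from earlier models. Each of these has a nonstationary, respectively countable, index set. At a limit of uncountable cofinality, the closure of a homogeneous set is a homogeneous set coded in an earlier model.

The final model satisfies $\BA$. A poset of size $\aleph_1$ that is ccc there was never given an uncountable antichain, so we forced with it cofinally often. Hence $\MA$ holds. In (1), the usual reflection argument for this $\diamondsuit$-guided iteration gives $\OT$ \cite{T89,V}: every uncountably chromatic open graph of the final model has a restriction that was guessed while uncountably chromatic, and that restriction received an uncountable clique. Finally, $\vec z$ witnesses the required failure in each case.
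\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} U.~Abraham, M.~Rubin, and S.~Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic \textbf{29} (1985), 123--206.

\bibitem{AS} U.~Abraham and S.~Shelah, \emph{Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. \textbf{38} (1981), 161--176.

\bibitem{B73} J.~E. Baumgartner, \emph{All $\aleph_1$-dense sets of reals can be isomorphic}, Fund. Math. \textbf{79} (1973), 101--106.

\bibitem{DS} K.~J. Devlin and S.~Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. \textbf{29} (1978), 239--247.

\bibitem{vD} E.~K. van Douwen, \emph{The integers and topology}, Handbook of Set-Theoretic Topology, North-Holland, 1984, 111--167.

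\bibitem{F} I.~Farah, \emph{OCA and towers in $\mathcal P(\mathbb N)/\mathrm{fin}$}, Comment. Math. Univ. Carolin. \textbf{37} (1996), 861--866.

\bibitem{Kr} J.~Krueger, \emph{Combinatorial properties related to the higher Baumgartner's axiom}, arXiv:2603.20905.

\bibitem{Mo} J.~T. Moore, \emph{Some remarks on the Open Coloring Axiom}, Ann. Pure Appl. Logic \textbf{172} (2021), Paper No. 102912.

\bibitem{MT} J.~T. Moore and S.~Todor\v{c}evi\'c, \emph{Baumgartner's isomorphism problem for $\aleph_2$-dense suborders of $\mathbb R$}, Arch. Math. Logic \textbf{56} (2017), 1105--1114.

\bibitem{N} L.~Notaro, \emph{Open colorings and Baumgartner's Axiom}, arXiv:2601.01166.

\bibitem{Sw} C.~B. Switzer, \emph{Weak Baumgartner axioms and universal spaces}, arXiv:2502.10029.

\bibitem{T87} S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

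\bibitem{T89} S.~Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{V} B.~Veli\v{c}kovi\'c, \emph{Applications of the open coloring axiom}, Set Theory of the Continuum, Math. Sci. Res. Inst. Publ. 26, Springer, 1992, 137--154.

\end{thebibliography}

\end{document}
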